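\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\bf n}}
\newcommand{\erre}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}_\lambda}
\newcommand{\St}{\widetilde S}
\newcommand{\oS}{\overline S}
\newcommand{\norma}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\begin{document}

\title{Cahn--Hilliard equations with reaction term\\ and pure phase initial datum:\\ optimal regularity and uniqueness}
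\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study local and nonlocal Cahn--Hilliard equations with a singular potential $F$ and a reaction term $S$, in two and three dimensions. For a class of reaction terms, Grasselli, Scarpa and Signori constructed weak solutions starting from the pure phase $-1$, with chemical potential $\mu\in L^p(0,T;H^1(\Omega))$ for $p<4/3$ or $p<2$, depending on the data. We reach the classical exponent $p=2$ under weaker assumptions. For time-independent data and Lipschitz continuous $S$, we show that a solution can start from $-1$ if and only if $S(\cdot,-1)$ has positive mean, that it is unique, and that $\|\mu\|_{H^1(\Omega)}$ is $p$-integrable near $t=0$ if and only if $F'$ is $p$-integrable near $-1$, for every finite $p$. We also prove that weak solutions originating from mixed data are unique for general Lipschitz reaction terms, with no separation property. In the three-dimensional nonlocal case, this last result assumes a square integrable kernel.
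\end{abstract}

\section{Introduction}

Cahn--Hilliard equations with a reaction term describe phase separation when mass is created or destroyed. They appear in models of reacting mixtures, image inpainting and tumor growth (see, for instance, \cite{Mbook,BEG,KS}). The order parameter $\ph$ is kept in $[-1,1]$ by a singular potential, the main example being the Flory--Huggins potential
\begin{equation}\label{Flog}
F_{\rm log}(r)=\frac\vartheta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\frac{\vartheta_0}2r^2,\qquad 0<\vartheta<\vartheta_0 .
\end{equation}
Let $\Omega\subset\erre^d$, $d\in\{2,3\}$, be a smooth bounded domain and let $T>0$. Set $Q:=\Omega\times(0,T)$ and $\Sigma:=\partial\Omega\times(0,T)$. We consider the problem
\begin{alignat}{2}
\label{sys:1} &\dt\ph-\Delta\mu=S(x,t,\ph)\qquad&&\text{in }Q,\\
\label{sys:2} &\mu=A\ph+F'(\ph)+g\qquad&&\text{in }Q,\\
\label{sys:3} &\dn\mu=0&&\text{on }\Sigma,\\
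\label{sys:4} &\ph(0)=\ph_0&&\text{in }\Omega,
\end{alignat}
where $g$ is given. In the \emph{local case}, $A=-\Delta$ with homogeneous Neumann boundary condition. In the \emph{nonlocal case}, $A\ph=a\ph-K*\ph$, where $(K*v)(x):=\int_\Omega K(x-x')v(x')\,{\rm d}x'$ and $a:=K*1$.

The classical theory requires the mean value of $\ph_0$ to lie in $(-1,1)$, and it gives $\mu\in L^2(0,T;H^1(\Omega))$ (see \cite{KNP,MZ} and, with reaction terms, \cite{CFM,GGM,GLS,Lam}). Grasselli, Scarpa and Signori \cite{GSS}, developing an idea from \cite{GSS1}, showed that a reaction term can make the pure phase $\ph_0\equiv-1$ admissible. They take
\begin{equation}\label{S:GSS}
S=-m(x)\ph+h(x,\ph,g),\qquad m\ge0,\qquad \sup|h|<\frac1{|\Omega|}\int_\Omega m ,
\end{equation}
and assume that $F'$ is square integrable near $-1$ and that $g(t)$ approaches some $g_0\in H^1(\Omega)$ almost linearly as $t\searrow0$. Their solutions satisfy $\mu\in L^p(0,T;H^1(\Omega))$ for $p<4/3$, or for $p<2$ if $g_0\in H^2(\Omega)$ and $\dn g_0=0$ (see \cite[Thms.~2.5 and 2.6]{GSS}). This leaves three questions. Is the loss of integrability real? Which reaction terms allow a pure initial datum? Is the solution unique?

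The last question is of interest for mixed data too. Two solutions need not have the same mass, and this defeats the usual estimate in $H^1(\Omega)^*$. The obstruction is pointed out in \cite[Sec.~2]{GLS} and, more recently, in \cite[Sec.~1]{LRS}. It disappears for the Cahn--Hilliard--Oono equation \cite{GGM}, whose mass solves a closed differential equation. In \cite[Thms.~2.8 and 2.9]{GSS} uniqueness is stated for $h$ independent of $\ph$, and the general case is left open. The argument given there controls the mean of $m(\ph_1-\ph_2)$ by that of $\ph_1-\ph_2$, so it needs $m$ to be constant as well. For other reaction terms, the results we know of concern more regular solutions \cite{Lam,RSS,BCFG}, typically in two dimensions where strict separation from $\pm1$ is available, or else regular potentials \cite{DPG} or degenerate mobility \cite{MR}.

Here we address all three questions. First, there is no loss: under the assumptions of \cite{GSS}, every weak solution satisfies $\mu\in L^2(0,T;H^1(\Omega))$. The reason is that the oscillation of $\ph(t)$, measured in $H^1(\Omega)^*$ rather than in $L^2(\Omega)$, is of order $t$, like the distance of its mean from $-1$. For data which are regular in time we determine the rate of blow-up of $\mu$, which is $|\ln t|$ for \eqref{Flog}. Second, \eqref{S:GSS} can be replaced by a sign condition on the mean of $S(\cdot,\pm1)$, and the condition at $-1$ is necessary. Third, we prove uniqueness for Lipschitz reaction terms. To this end, we remove the mass difference of two solutions by means of a weight which vanishes where $\ph=\pm1$ or, near the pure phase, we compare the solutions at the instants when they have equal mass. In the nonlocal case we also use duality.

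The results are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:ex}--\ref{sec:uniq}. Section~\ref{sec:app} contains some applications, and Section~\ref{sec:final} lists what remains open. A counterexample is given in the Appendix.

\section{Notation, assumptions and main results}\label{sec:main}

\subsection{Notation}

Let
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\dn v=0\}.
\]
We write $\norma\cdot$ and $(\cdot,\cdot)$ for the norm and inner product of $H$, $\norma\cdot_p$ for the norm of $L^p(\Omega)$, and $v_\Omega$ for the mean value of $v\in V^*$. The space $X:=V\cap L^\infty(\Omega)$ is normed by $\norma v_X:=\norma{\nabla v}+\norma v_\infty$, and $W$ is compactly embedded in it.

The weak Neumann Laplacian $\RR:V\to V^*$ is defined by $\langle\RR u,v\rangle:=(\nabla u,\nabla v)$. Its inverse on elements with zero mean is $\NN$, and $\norma v_*:=\norma{\nabla\NN v}$. If $v\in H$, $v_\Omega=0$, $w\in V$ and $\delta>0$, then
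\begin{equation}\label{interp}
|(w,v)|\le\norma{\nabla w}\norma v_*,\qquad \norma{\NN v}_X\le\delta\norma v+C_\delta\norma v_* .
\end{equation}
The second inequality follows from elliptic regularity and Ehrling's lemma. We shall often use Hardy's inequality
\begin{equation}\label{hardy}
\Big\|t\mapsto\frac1t\int_0^tf\Big\|_{L^p(0,\tau)}\le\frac p{p-1}\norma f_{L^p(0,\tau)},\qquad 1<p<\infty .
\end{equation}
The letters $c$ and $C$ denote positive constants which may vary.

\subsection{Assumptions}

Our standing assumptions are the following.
\begin{enumerate}[label={\bf A\arabic*},ref={\bf A\arabic*}]
\item\label{A1} $F=\widehat\beta+\widehat\pi$. The function $\widehat\beta\in C^0([-1,1])\cap C^2(-1,1)$ is convex and nonnegative, $\widehat\beta(0)=0$, and $\beta:=\widehat\beta'$ tends to $\pm\infty$ at $\pm1$. Moreover, $\widehat\pi\in C^1(\erre)$ and $\pi:=\widehat\pi'$ is $L_0$-Lipschitz continuous. In particular, $\beta(0)=0$ and $\beta\in L^1(-1,1)$.

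\item\label{A2} $g=g_1+g_2$ with $g_1\in L^2(0,T;V)$ and $g_2\in H^1(0,T;H)$. In the nonlocal case $g_2=0$.

\item\label{A3} $S:Q\times[-1,1]\to\erre$ is a Carath\'eodory function with $|S|\le\oS$. There are $c_0\ge0$ and $L>0$ such that, for a.e.~$t$ and every measurable $\phi:\Omega\to[-1,1]$,
\begin{equation}\label{S:mean}
c_0-L(1+\phi_\Omega)\le(S(\cdot,t,\phi))_\Omega\le L(1-\phi_\Omega).
\end{equation}
The second inequality is not required if $T\le(\oS+2L)^{-1}$.

\item\label{A4} In the nonlocal case, $K\in W^{1,1}_{\rm loc}(\erre^d)$ is even, $a_*:=\inf_\Omega a\ge0$, and $a_*+F''\ge C_0>0$ a.e.~in $(-1,1)$. Note that $a\in W^{1,\infty}(\Omega)$ and $\norma{K*v}_V\le C\norma v$.

\item\label{A5} $\ph_0$ is measurable with $|\ph_0|\le1$, and $\ph_0\in V$ in the local case. Either $|(\ph_0)_\Omega|<1$ (\emph{mixed datum}), or $\ph_0\equiv-1$ and $c_0>0$ (\emph{pure datum}).
\end{enumerate}
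The pure phase $+1$ is treated by a change of sign. Some statements use one or more of the following further conditions.
\begin{enumerate}[label={\bf B\arabic*},ref={\bf B\arabic*}]
\item\label{B1} $g=g_a+g_b$ with $g_a\in L^\infty(0,T;V)$ and $\norma{g_b(t)}\le Ct^{1/4}$. In the nonlocal case $g_b=0$.
\item\label{B2} $|S(x,t,r)-S(x,t,s)|\le L|r-s|$.
\item\label{B3} $g\in H^1(0,T;H)$, $g(0)\in V$, and there is $\ell\in L^2(Q)$ such that
\[
|S(x,t,r)-S(x,s,r)|\le\int_s^t\ell(x,\tau)\,{\rm d}\tau\qquad\text{for }s<t .
\]
\item\label{B4} $\sup_{r\in(-1,0)}(1+r)^2\beta'(r)<\infty$.
\end{enumerate}

\begin{remark}\label{rem:ass}
The assumptions of \cite[Thms.~2.5 and 2.6]{GSS} imply \ref{A1}--\ref{A5}, \ref{B1} and $\beta\in L^2(-1,0)$. Indeed, \eqref{S:GSS} gives \eqref{S:mean} with $c_0=m_\Omega-\sup|h|$ and $L=\norma m_\infty$. Moreover, it is assumed there that $\norma{g(t)-g_0}\le C_\alpha t^\alpha$ for all $\alpha\in(0,1)$ in the local case, and that $g\in L^\infty(0,T;V)$ in the nonlocal one.

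Under \ref{B2}, condition \eqref{S:mean} is equivalent to
\[
(S(\cdot,t,-1))_\Omega\ge c_0,\qquad (S(\cdot,t,1))_\Omega\le0,
\]
because $\norma{1\pm\phi}_1=|\Omega|(1\pm\phi_\Omega)$. Finally, \ref{B4} holds whenever $\beta'$ is nonincreasing near $-1$, as it is for \eqref{Flog}. Indeed, for small $s>0$ we then have $s\beta'(-1+2s)\le|\beta(-1+s)|\le s^{-1}\norma\beta_{L^1(-1,0)}$.
\end{remark}

\subsection{Main results}

A \emph{weak solution} to \eqref{sys:1}--\eqref{sys:4} is a pair $(\ph,\mu)$ with
\begin{align*}
&\ph\in H^1(0,T;V^*)\cap L^2(0,T;V),\qquad|\ph|<1\ \text{ a.e.~in }Q,\\
&\ph\in L^\infty(0,T;V)\cap L^2(0,T;W)\quad\text{in the local case},\\
&\mu\in L^1(0,T;V),\qquad\nabla\mu\in L^2(0,T;H),
\end{align*}
which satisfies \eqref{sys:2} a.e.~in $Q$, the initial condition \eqref{sys:4}, and $\dt\ph+\RR\mu=S(\cdot,t,\ph)$ in $V^*$ for a.e.~$t$. In particular, $\ph\in C^0([0,T];H)$. The solutions of \cite{GSS} belong to this class. Unless otherwise specified, each statement refers to both the local and the nonlocal case.

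\begin{theorem}[existence]\label{THM:EX}
Suppose that \ref{A1}--\ref{A5} hold. Then a weak solution exists. Every weak solution satisfies
\[
\mu\in L^2(\sigma,T;V),\qquad\beta(\ph)\in L^2(\sigma,T;H)\qquad\forall\,\sigma\in(0,T),
\]
and $\sigma=0$ is allowed for a mixed datum. In the local case, $\ph\in L^4(0,T;W)$ and
\begin{equation}\label{ell}
\norma\ph_{W^{2,\gamma}(\Omega)}+\norma{\beta(\ph)}_\gamma\le C_\gamma\big(1+\norma\mu_V+\norma g_\gamma\big)\quad\text{a.e.~in }(0,T),
\end{equation}
where $\gamma\in[2,6]$ if $d=3$ and $\gamma\in[2,\infty)$ if $d=2$.

On the other hand, if $S$ is bounded, satisfies \ref{B2}, and $(S(\cdot,t,-1))_\Omega\le0$ for a.e.~small $t$, then no weak solution starts from $-1$.
\end{theorem}

\begin{theorem}[integrability of the chemical potential]\label{THM:MU}
Suppose that \ref{A1}--\ref{A5} hold with the pure datum, and let $(\ph,\mu)$ be any weak solution. Then the equivalence
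\begin{equation}\label{iff}
\mu\in L^p(0,T;V)\quad\Longleftrightarrow\quad\beta\in L^p(-1,0)
\end{equation}
holds in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $1\le p<d/(d-1)$;
\item $1\le p\le2$ and \ref{B1} holds;
\item $1\le p<\infty$ and \ref{B1}--\ref{B3} hold.
\end{enumerate}
In case {\rm(iii)}, $\mu\in L^\infty(\sigma,T;V)$ for all $\sigma>0$, and there is $\kappa>0$ such that, for a.e.~small $t$,
\begin{equation}\label{rate}
c\,|\beta(-1+2\oS t)|-C\le\norma{\mu(t)}_V\le C+\frac Ct\int_0^t|\beta(-1+\kappa s)|\,{\rm d}s .
\end{equation}
\end{theorem}

By Remark~\ref{rem:ass}, case (ii) gives $\mu\in L^2(0,T;V)$ in the setting of \cite[Thms.~2.5 and 2.6]{GSS}. Case (i) goes beyond the exponent $4/3$ with no condition on $g$ at $t=0$. Some such condition is needed to reach $p=2$. Indeed, we show in the Appendix that, for $d=3$, $F=F_{\rm log}$, $S=-\ph$ and any $p>3/2$, there is $g\in L^2(0,T;V)$ for which $\mu\notin L^p(0,T;V)$.

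\begin{theorem}[uniqueness, local case]\label{THM:UNI:LOC}
Suppose that \ref{A1}--\ref{A5} and \ref{B2} hold. For a mixed datum, the weak solution is unique. For the pure datum, it is unique if \ref{B3} holds, or if \ref{B1} and \ref{B4} hold.
\end{theorem}

\begin{theorem}[uniqueness, nonlocal case]\label{THM:UNI:NONLOC}
Suppose that \ref{A1}--\ref{A5} and \ref{B2} hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $K\in L^2_{\rm loc}(\erre^d)$, which is automatic if $d=2$. Then any two weak solutions, with mixed or pure data, satisfy
\begin{equation}\label{cd}
\norma{\ph_1(t)-\ph_2(t)}_{X^*}\le C\norma{\ph_1(0)-\ph_2(0)}_{X^*}\qquad\forall\,t\in[0,T],
\end{equation}
where $C$ depends only on $T$, $\Omega$, $K$, $C_0$ and $L$.
\item For an arbitrary kernel as in \ref{A4}, the weak solution with the pure datum is unique if \ref{B1} and \ref{B3} hold.
\end{enumerate}
\end{theorem}

For time-independent data with $g\in V$, conditions \ref{B1} and \ref{B3} are automatic. The four theorems and Remark~\ref{rem:ass} then give a complete description.

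\begin{corollary}\label{COR}
Assume \ref{A1} and \ref{A4}. Let $g\in V$, let $S=S(x,r)$ be bounded, measurable and $L$-Lipschitz continuous in $r$, and let $\ph_0\equiv-1$. Suppose that $(S(\cdot,1))_\Omega\le0$ or that $T\le(\oS+2L)^{-1}$. Then a weak solution exists if and only if
\[
\int_\Omega S(x,-1)\,{\rm d}x>0 .
\]
In that case it is unique, it satisfies \eqref{rate}, and \eqref{iff} holds for every $p\in[1,\infty)$.
\end{corollary}

\section{Existence of weak solutions}\label{sec:ex}

We prove Theorem~\ref{THM:EX} for the local and the nonlocal case together, in five steps.
\begin{enumerate}[label={\bf(\Roman*)}]
\item {\bf Approximation.} We regularize $\beta$ and extend $S$ so that \eqref{S:mean} is preserved. The initial datum is not shifted.
\item {\bf The mean value.} It leaves $-1$ at a linear rate and stays away from $1$.
\item {\bf The oscillation and the singular term.} We estimate $\norma{\ph-\ph_\Omega}_*$ and deduce a bound for $\norma{\beta(\ph)}_1$. This is the decisive step.
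\item {\bf Energy estimate.}
\item {\bf Passage to the limit.}
\end{enumerate}
Steps (II) and (III) only use the test functions $1$, $\ph-\ph_\Omega$ and $\NN(\ph-\ph_\Omega)$. Hence \emph{they also apply to every weak solution}, with $\beta$, $F'$ and $S$ in place of their approximations.

\subsection{Step (I)}

For $\la\in[0,1)$, let $P_\la$ be the projection of $\erre$ onto $[-1+\la,1-\la]$. For small $\la>0$ set
\[
\beta_\la(r):=\beta(P_\la r)+\frac{r-P_\la r}\la,\qquad f_\la:=\beta_\la+\pi,\qquad F_\la(r):=\int_0^rf_\la .
\]
The function $\beta_\la$ is nondecreasing and Lipschitz continuous, and $|\beta_\la|\le|\beta|+1$ in $(-1,1)$. Consequently,
\begin{equation}\label{Fl}
F_\la\le C\ \text{ in }[-1,1],\qquad F_\la(r)\ge\frac{(|r|-1)_+^2}{2\la}-C(1+r^2)\ \text{ in }\erre .
\end{equation}
In the nonlocal case, $a_*+f_\la'\ge C_0$ a.e.~in $\erre$ once $\la^{-1}\ge C_0+L_0$. For $\phi\in H$ we define
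\[
\St(t,\phi):=S(\cdot,t,P_0\phi)+L\big((P_0\phi)_\Omega-\phi_\Omega\big).
\]
Applying \eqref{S:mean} to $P_0\phi$, we see that $\St$ satisfies \eqref{S:mean} for all $\phi\in H$. Moreover, $|\St(t,\phi)|\le\oS+2L$ if $|\phi_\Omega|\le1$.

Let $\Pi_n$ be the orthogonal projection of $H$ onto the span of the first $n$ eigenfunctions of the Neumann Laplacian. In this span, we consider
\begin{equation}\label{gal}
\dt\ph-\Delta\mu=\Pi_n\St(t,\ph),\qquad\mu=\Pi_n\big(A\ph+f_\la(\ph)+g\big),\qquad\ph(0)=\Pi_n\ph_0 .
\end{equation}
This is a Carath\'eodory system with linear growth, so it has a solution on $[0,T]$. Set
\[
\EE(\phi):=\frac12(A\phi,\phi)+\int_\Omega F_\la(\phi).
\]
By \eqref{Fl}, $\EE(\Pi_n\ph_0)\le C$ for $n$ larger than some $n_\la$. In what follows, constants are independent of $\la$ and of $n\ge n_\la$.

\subsection{Step (II)}

The mean value $y:=\ph_\Omega$ solves $y'=\St_\Omega$. Hence \eqref{S:mean} gives
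\[
1+y(t)\ge(1+y(0)+c_0t)e^{-Lt},\qquad 1-y(t)\ge(1-y(0))e^{-Lt}.
\]
Only the second bound uses the second inequality in \eqref{S:mean}. The exemption from that inequality in \ref{A3} is meant for the pure datum, for which $T\le(\oS+2L)^{-1}$ gives $y\le0$ directly. For a mixed datum both inequalities in \eqref{S:mean} are always assumed.

Thus $|\St|\le C$, and there is $\kappa>0$ such that
\begin{equation}\label{mean}
-1+2\rho(t)\le y(t)\le1-2\rho(T),\qquad
\rho(t):=\begin{cases}\kappa t&\text{for the pure datum},\\ \kappa&\text{for a mixed datum}.\end{cases}
\end{equation}
We set
\[
B(t):=1+|\beta(-1+\rho(t))| .
\]
This function is nonincreasing and belongs to $L^1(0,T)$.

\subsection{Step (III)}

Let
\[
u:=\ph-y,\qquad z:=\norma u_*,\qquad D:=(\beta_\la(\ph)-\beta_\la(y),u)\ge0 .
\]
We write $\tn u:=\norma{\nabla u}$ in the local case and $\tn u:=\norma u$ in the nonlocal one. We claim that
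\begin{equation}\label{coerc}
(A\ph+f_\la(\ph),u)\ge c\big(\tn u^2+D\big)-Cz^2 .
\end{equation}
The proof does not use the equation.

\noindent{\bf Local case.} The left-hand side is at least $\norma{\nabla u}^2+D-L_0\norma u^2$, and $\norma u^2\le\norma{\nabla u}z$ by \eqref{interp}.

\noindent{\bf Nonlocal case.} Since $A$ vanishes on constants, the left-hand side equals $I-(K*u,u)$, with $I:=(au+f_\la(\ph)-f_\la(y),u)$. We have both $I\ge C_0\norma u^2$ and $I\ge D-L_0\norma u^2$. A convex combination gives $I\ge c(\norma u^2+D)$. Finally, $|(K*u,u)|\le C\norma uz$. This proves \eqref{coerc}.

Now let $g=g_a+g_b$ be either the splitting in \ref{A2} or, when available, the one in \ref{B1}. By \eqref{interp},
\[
|(g,u)|\le\norma{\nabla g_a}z+\norma{g_b}\norma{\nabla u}^{1/2}z^{1/2},
\]
the last term being absent in the nonlocal case. We test the equation for $\mu$ by $u$ and use Young's inequality to get
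\begin{equation}\label{key}
c\big(\tn u^2+D\big)\le(\mu,u)+\norma{\nabla g_a}z+C\norma{g_b}^{4/3}z^{2/3}+Cz^2 .
\end{equation}
We use this inequality twice.

First, testing the evolution equation by $\NN u$ gives $(\mu,u)\le Cz-\frac12(z^2)'$. With $Z(t):=\max_{[0,t]}z$, Gronwall's lemma yields
\[
Z(t)^2+\int_0^t\tn u^2\le C\Big(z(0)^2+Z(t)\int_0^t\big(1+\norma{\nabla g_a}\big)+Z(t)^{2/3}\int_0^t\norma{g_b}^{4/3}\Big).
\]
By Young's inequality,
\[
Z(t)+\Big(\int_0^t\tn u^2\Big)^{1/2}\le C\Big(z(0)+t+\norma{\nabla g_a}_{L^1(0,t;H)}+\norma{g_b}_{L^{4/3}(0,t;H)}\Big).
\]
In particular $z\le C$. Set $k:=z/\rho$. Then $k\le k_0$ for a fixed $k_0\in L^2(0,T)$. For a mixed datum, $k_0$ is a constant. For the pure datum we have $z(0)=0$, so we can take
\[
k_0(t):=C\Big(t^{-1/4}+\frac1t\int_0^t\norma{\nabla g_1}\Big),
\]
which is square integrable by \eqref{hardy}. For the pure datum and under \ref{B1}, we obtain the sharper bounds
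\begin{equation}\label{linear}
z(t)\le Ct,\qquad k(t)\le C,\qquad\int_0^t\tn u^2\le Ct^2 .
\end{equation}

Second, we use $(\mu,u)\le\norma{\nabla\mu}z$ in \eqref{key} to bound $D$. For every $r$,
\begin{equation}\label{MZ}
|\beta_\la(r)|\le\frac1\rho\big(\beta_\la(r)-\beta_\la(y)\big)(r-y)+\max_{|s-y|\le\rho}|\beta_\la(s)| ,
\end{equation}
as one sees by treating $|r-y|\le\rho$ and $|r-y|>\rho$ separately. This is a variant of \cite[Prop.~2.4]{GSS}, which in turn refines an inequality from \cite{KNP,MZ}. By \eqref{mean}, the maximum in \eqref{MZ} is at most $CB$. Therefore $\norma{\beta_\la(\ph)}_1\le D/\rho+CB$, whence
\begin{equation}\label{betaL1}
\norma{\beta_\la(\ph)}_1\le C\Big(k\big(1+\norma{\nabla\mu}+\norma{\nabla g_a}\big)+\norma{g_b}^{4/3}k^{2/3}\rho^{-1/3}+B\Big).
\end{equation}
Finally, $\mu_\Omega=(f_\la(\ph)+g)_\Omega$, so the Poincar\'e--Wirtinger inequality gives
\begin{equation}\label{muV}
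\norma\mu_V\le C\big(1+\norma{\nabla\mu}+\norma{\beta_\la(\ph)}_1+\norma\ph+\norma g\big).
\end{equation}

\subsection{Step (IV)}

We use \eqref{betaL1} with the splitting in \ref{A2}. Since $k^{2/3}\rho^{-1/3}\le k^2+\rho^{-1/2}$, there is a fixed $\Lambda\in L^1(0,T)$ such that
\begin{equation}\label{equi}
\norma\mu_V\le C(1+k_0)\norma{\nabla\mu}+C\norma\ph+\Lambda .
\end{equation}
Comparison in \eqref{gal} shows that
\begin{equation}\label{dtph}
\norma{\dt\ph}_{V^*}\le\norma{\nabla\mu}+C .
\end{equation}
Testing the two equations in \eqref{gal} by $\mu$ and $\dt\ph$, respectively, we find
\begin{equation}\label{energy}
\frac{\rm d}{{\rm d}t}\EE(\ph)+\norma{\nabla\mu}^2=(\St,\mu)-(g,\dt\ph).
\end{equation}
Let $\Psi:=\EE(\ph)+(g_2,\ph)+C$. By \eqref{Fl}, if $C$ is large and $\la$ is small, then $\Psi\ge1+\norma\ph^2$, and also $\Psi\ge\frac12\norma{\nabla\ph}^2$ in the local case. From \eqref{equi}--\eqref{energy} we get
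\[
\Psi'+\frac12\norma{\nabla\mu}^2\le C\big(1+k_0^2+\Lambda+\norma{g_1}_V^2+\norma{\dt g_2}\big)\Psi .
\]
Hence $\Psi\le C$ and
\begin{equation}\label{bounds}
\norma\ph_{H^1(0,T;V^*)\cap L^\infty(0,T;H)}+\norma{\nabla\mu}_{L^2(0,T;H)}\le C .
\end{equation}
Next, we test the equation for $\mu$ by $-\Delta\ph$.

\noindent{\bf Local case.} Here $\ph$ is bounded in $L^\infty(0,T;V)$. As $\beta_\la$ is nondecreasing,
\[
\norma{\Delta\ph}^2\le\norma{\nabla(\mu-g_1)}\norma{\nabla\ph}+\norma{g_2+\pi(\ph)}\norma{\Delta\ph},
\]
so that
\begin{equation}\label{L4}
\norma{\Delta\ph}^2\le C\big(1+\norma{\nabla\mu}+\norma{\nabla g_1}\big).
\end{equation}
Thus $\ph$ is bounded in $L^4(0,T;W)$.

\noindent{\bf Nonlocal case.} Since $a+f_\la'\ge C_0$, we obtain
\begin{equation}\label{nlV}
\norma{\nabla\ph}\le C\big(1+\norma{\nabla\mu}+\norma{\nabla g}\big).
\end{equation}
Thus $\ph$ is bounded in $L^2(0,T;V)$.

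\subsection{Step (V)}

By \eqref{equi} and \eqref{bounds}, for every measurable $I\subset(0,T)$,
\[
\int_I\norma\mu_V\le C\norma{1+k_0}_{L^2(I)}+\int_I(C+\Lambda).
\]
So the means $\mu_\Omega$ are equi-integrable. By the Dunford--Pettis theorem and the bound on $\nabla\mu$, the chemical potentials lie in a weakly compact subset of $L^1(0,T;V)$. By the Aubin--Lions theorem, the order parameters lie in a compact subset of $L^2(Q)\cap C^0([0,T];V^*)$.

We first let $n\to\infty$ along a subsequence. Since $f_\la$ is Lipschitz continuous, we get a pair $(\ph_\la,\mu_\la)$ which satisfies the same bounds, $\ph_\la(0)=\ph_0$, and
\[
\dt\ph_\la+\RR\mu_\la=\St(t,\ph_\la),\qquad\mu_\la=A\ph_\la+f_\la(\ph_\la)+g .
\]
Along a sequence $\la\searrow0$, we then have $\ph_\la\to\ph$ in $L^2(Q)\cap C^0([0,T];V^*)$ and a.e.~in $Q$, while $\mu_\la\to\mu$ weakly in $L^1(0,T;V)$. By comparison, $\beta_\la(\ph_\la)$ converges weakly in $L^1(Q)$. At almost every point where $|\ph|\ge1$ we have $|\beta_\la(\ph_\la)|\ge|\beta(P_\la\ph_\la)|\to\infty$. Hence Fatou's lemma gives $|\ph|<1$ a.e.~in $Q$. It follows that $\beta_\la(\ph_\la)\to\beta(\ph)$ a.e., which identifies the weak limit. By dominated convergence, $\St(t,\ph_\la)\to S(\cdot,t,\ph)$ in $L^2(Q)$. Thus $(\ph,\mu)$ is a weak solution.

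Now let $(\ph,\mu)$ be any weak solution. Since $k$, $1/\rho$ and $B$ are bounded on $[\sigma,T]$, estimates \eqref{betaL1} and \eqref{muV} give $\mu\in L^2(\sigma,T;V)$, with $\sigma=0$ allowed for a mixed datum.

In the local case, set $\xi_\la:=\beta(P_\la\ph)$. For a.e.~$t$ we have $(\xi_\la,-\Delta\ph)\ge0$ and $\xi_\la\to\beta(\ph)$ in $H$. So $(\beta(\ph),-\Delta\ph)\ge0$, and \eqref{L4} holds. Testing \eqref{sys:2} by $|\xi_\la|^{\gamma-2}\xi_\la$ gives $\norma{\xi_\la}_\gamma\le\norma{\mu-g-\pi(\ph)}_\gamma$. Then \eqref{ell} follows from Fatou's lemma and elliptic regularity. In particular,
\begin{equation}\label{betaH}
\norma{\beta(\ph)}\le C\big(1+\norma\mu_V+\norma g\big).
\end{equation}
In the nonlocal case, \eqref{betaH} is immediate from \eqref{sys:2}.

Finally, under the assumptions of the last part of the theorem, a weak solution starting from $-1$ would satisfy $(1+y)'\le L(1+y)$ for small times. Then $y=-1$ for such times, which contradicts $|\ph|<1$. The proof of Theorem~\ref{THM:EX} is complete. \qed

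\section{Integrability of the chemical potential}\label{sec:mu}

We prove Theorem~\ref{THM:MU}. Note that $B\in L^p(0,T)$ if and only if $\beta\in L^p(-1,0)$.

\medskip\noindent{\bf The lower bound.}
We have $1+y(t)\le\oS t$. By Markov's inequality, $1+\ph(t)\le2\oS t$ on at least half of $\Omega$. Hence, for $2\oS t<1$, \eqref{betaH} gives
\[
\frac{|\Omega|}2|\beta(-1+2\oS t)|\le\norma{\beta(\ph(t))}_1\le C\big(1+\norma{\mu(t)}_V+\norma{g(t)}\big).
\]
In all three cases $g\in L^p(0,T;H)$, and in case (iii) $g\in L^\infty(0,T;H)$. This proves the implication $\Rightarrow$ in \eqref{iff} and the first inequality in \eqref{rate}.

\medskip\noindent{\bf Case (i).}
Take $q=6/5$ if $d=3$ and any $q\in(1,6/5]$ if $d=2$, so that $L^q(\Omega)\subset V^*$. Since $0\le1+\ph\le2$,
\[
z\le C\norma{1+\ph}_q\le C(1+y)^{1/q}\le Ct^{1/q}.
\]
Thus $k\le Ct^{1/q-1}$ and $k^{2/3}\rho^{-1/3}\le Ct^{-4/9}\in L^2(0,T)$. By H\"older's inequality, the first term on the right-hand side of \eqref{betaL1} is in $L^p(0,T)$ whenever $1/p>3/2-1/q$. This covers every $p<d/(d-1)$, and \eqref{muV} concludes.

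\medskip\noindent{\bf Case (ii).}
By \eqref{linear} and \ref{B1}, both $k$ and $\norma{g_b}^{4/3}\rho^{-1/3}$ are bounded. Hence \eqref{betaL1} and \eqref{muV} reduce to
\begin{equation}\label{sharp}
\norma{\mu(t)}_V\le C\big(\norma{\nabla\mu(t)}+B(t)\big).
\end{equation}
Since $\nabla\mu\in L^2(0,T;H)$, the claim follows.

\medskip\noindent{\bf Case (iii).}
We prove the upper bound for the solution constructed in Section~\ref{sec:ex}. This suffices, because Section~\ref{sec:uniq} shows that there is no other one. We work with \eqref{gal}, for which \eqref{sharp} holds by \eqref{bounds}. By \ref{B2} and \ref{B3}, $\mu$ and $\St$ are now absolutely continuous in time, and $\norma{\dt\St}\le C\norma{\dt\ph}+\norma\ell$. Set $G:=\frac12\norma{\nabla\mu}^2-(\St,\mu)$. By \eqref{sharp},
\begin{equation}\label{G}
\frac14\norma{\nabla\mu}^2-CB\le G\le\norma{\nabla\mu}^2+CB .
\end{equation}
Testing the evolution equation by $\dt\mu$ gives $G'=-(\dt\ph,\dt\mu)-(\dt\St,\mu)$. We differentiate the equation for $\mu$ in time and test it by $\dt\ph$. Using $\norma v^2\le\norma v_V\norma v_{V^*}$ in the local case and \ref{A4} in the nonlocal one, we obtain
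\[
(\dt\ph,\dt\mu)\ge c\norma{\dt\ph}^2-C\norma{\dt\ph}_{V^*}^2-C\norma{\dt g}^2 .
\]
In view of \eqref{dtph} and \eqref{sharp}, it follows that
\[
G'+c\norma{\dt\ph}^2\le C\big(\norma{\nabla\mu}^2+B^2+\norma\ell^2+\norma{\dt g}^2\big).
\]
On the other hand, $g(0)\in V$ and $\norma{g(t)-g(0)}\le Ct^{1/2}$, so \eqref{energy} gives
\[
\frac{\rm d}{{\rm d}t}\EE(\ph)+\frac12\norma{\nabla\mu}^2\le CB+Ct^{1/2}\norma{\dt\ph}.
\]
Observe that $tB(t)\le\int_0^tB\le C$. For a sufficiently large constant $N$, the last two inequalities and \eqref{G} imply
\begin{equation}\label{weighted}
\frac{\rm d}{{\rm d}t}\big(tG+N\EE(\ph)\big)\le CB+Ct\big(\norma\ell^2+\norma{\dt g}^2\big).
\end{equation}
It remains to bound the drop of the energy. Applying \eqref{coerc} to $y+su$, $s\in(0,1)$, and recalling \eqref{linear}, we find
\[
\EE(\ph)-\EE(y)=\int_0^1\big(A(y+su)+f_\la(y+su),u\big)\,{\rm d}s\ge-Cz^2\ge-Ct^2 .
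\]
Moreover, by \eqref{mean},
\[
\EE(y(t))-\EE(-1)=|\Omega|\int_0^tf_\la(y)y'\ge-C\int_0^tB .
\]
Integrating \eqref{weighted}, we thus get $tG(t)\le C\int_0^tB$. Since $1\le B(t)\le t^{-1}\int_0^tB$, estimates \eqref{G} and \eqref{sharp} yield
\begin{equation}\label{upper}
\norma{\mu(t)}_V\le\frac Ct\int_0^tB\qquad\text{for a.e.~}t\in(0,T).
\end{equation}
This inequality defines a closed convex subset of $L^1(0,T;V)$, so it survives both limits of Step (V). It gives the second inequality in \eqref{rate} and, through \eqref{hardy}, the implication $\Leftarrow$ in \eqref{iff}. \qed

\medskip
In the nonlocal case, \eqref{nlV} and \eqref{upper} also show that, under \ref{B1}--\ref{B3}, the solution constructed in Section~\ref{sec:ex} satisfies
\begin{equation}\label{nlreg}
\ph\in L^\infty(\sigma,T;V)\qquad\forall\,\sigma\in(0,T).
\end{equation}

\section{Uniqueness of weak solutions}\label{sec:uniq}

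Throughout this section \ref{A1}--\ref{A5} and \ref{B2} hold, and $(\ph_i,\mu_i)$, $i=1,2$, are weak solutions. To apply $\NN$ to $\ph_1-\ph_2$, one usually subtracts its mean. This produces the integral of $\beta(\ph_1)-\beta(\ph_2)$, which has no Lipschitz bound. The next two lemmas give two ways of avoiding it. In the first we subtract a multiple of $\theta(\ph_1)$, where $\theta$ vanishes at $\pm1$.

\begin{lemma}\label{LEM:weight}
Let $\ph_1(t_0)=\ph_2(t_0)$ for some $t_0\in[0,T)$. Let $\theta\in C^2([-1,1])$ satisfy, for all $r\in(-1,1)$,
\begin{equation}\label{theta}
0\le\theta(r)\le1-r^2,\qquad\theta(r)^2\beta'(s)\le C\quad\text{if }|s-r|\le\tfrac12(1-|r|),
\end{equation}
and set $M(t):=(\theta(\ph_1(t)))_\Omega$. Suppose that, in a right neighborhood of $t_0$,
\begin{itemize}
\item in the local case, $M(t)\ge c(t-t_0)$;
\item in the nonlocal case, $M(t)\ge c$ and $\norma{\ph_1(t)}_V\le C$.
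\end{itemize}
Then $\ph_1=\ph_2$ in a right neighborhood of $t_0$.
\end{lemma}

\begin{proof}
After a translation, $t_0=0$. We work on $(0,\tau]$, with constants independent of the small number $\tau$. Set $\ph:=\ph_1-\ph_2$, $\mu:=\mu_1-\mu_2$, and
\[
Y:=\ph_\Omega,\qquad\omega:=\theta(\ph_1),\qquad\eta:=Y/M,\qquad v:=\ph-\eta\omega .
\]
Then $v_\Omega=0$ and $\norma{\eta\omega}_1=|\Omega||Y|$. By \ref{B2},
\begin{equation}\label{Yprime}
|Y'|\le C\norma\ph_1\le C\big(\norma v+|Y|\big).
\end{equation}
Since $\ph(t)\to0$ in $H$ as $t\searrow0$, we have $Y(t)=o(t)$. Hence $\eta(t)\to0$ and $v(t)\to0$ in $H$, and we may assume that $|\eta|\le1/4$.

\smallskip\noindent\emph{The singular term.}
Where $\ph v\ge0$, the product $(\beta(\ph_1)-\beta(\ph_2))v$ is nonnegative. Where $\ph v<0$, the value $\ph$ lies between $0$ and $\eta\omega$, so that
\begin{equation}\label{between}
|\ph|,\,|v|\le|\eta|\theta(\ph_1)\le\tfrac12(1-|\ph_1|).
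\end{equation}
By \eqref{theta} and the mean value theorem, we conclude that
\begin{equation}\label{sing}
\big(\beta(\ph_1)-\beta(\ph_2)\big)v\ge-C\eta^2\qquad\text{a.e.~in }\Omega\times(0,\tau).
\end{equation}

\smallskip\noindent\emph{The time derivative of the correction.}
Let $\Gamma:=\norma{\dt\ph_1}_{V^*}\in L^2(0,\tau)$. As $\ph_1$ is bounded in $V$, we have $\norma{\theta'(\ph_1)\zeta}_V\le C\norma\zeta_X$ for $\zeta\in W$. Mollifying $\ph_1$ in time, we deduce that $\omega\in H^1(0,\tau;W^*)$ and
\[
|\langle\dt\omega,\zeta\rangle|=|\langle\dt\ph_1,\theta'(\ph_1)\zeta\rangle|\le C\Gamma\norma\zeta_X .
\]
In particular $|M'|\le C\Gamma$. Since $\eta'M=Y'-\eta M'$ and $\norma\omega_1=|\Omega|M$, we get
\[
|\langle\dt(\eta\omega),\zeta\rangle|\le C\big(|Y'|+\Gamma|\eta|\big)\norma\zeta_X .
\]
For $\sigma>0$ we have $v\in L^2(\sigma,\tau;H)\cap H^1(\sigma,\tau;W^*)$, so that $\langle\dt v,\NN v\rangle=\frac12\frac{\rm d}{{\rm d}t}\norma v_*^2$. We test the difference of the evolution equations by $\NN v$. Using \ref{B2}, \eqref{Yprime} and $|Y|\le|\eta|$, we obtain
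\begin{equation}\label{vstar}
\frac12\frac{\rm d}{{\rm d}t}\norma v_*^2+(\mu,v)\le C\big(\norma v+(1+\Gamma)|\eta|\big)\norma{\NN v}_X .
\end{equation}

\smallskip\noindent{\bf Local case.}
Since $\ph=v+\eta\omega$ and $\norma\omega_V\le C$, \eqref{sing} gives
\[
(\mu,v)\ge\frac12\norma{\nabla v}^2-C\big(\norma v^2+\eta^2\big).
\]
Therefore
\begin{equation}\label{locineq}
\frac{\rm d}{{\rm d}t}\norma v_*^2+\norma{\nabla v}^2\le C(1+\Gamma)\big(\norma v^2+\eta^2\big).
\end{equation}
The quantity $E:=\sup_{(0,\tau)}\norma v_*^2+\int_0^\tau\norma{\nabla v}^2$ is finite, and $\norma v_{L^4(0,\tau;H)}^2\le E$ by \eqref{interp}. From \eqref{Yprime}, Gronwall's lemma and $M\ge ct$, we get $|\eta(t)|\le Ct^{-1}\int_0^t\norma v$. Hardy's inequality then gives $\norma\eta_{L^4(0,\tau)}^2\le CE$. Integrating \eqref{locineq}, we arrive at
\[
E\le C\norma{1+\Gamma}_{L^2(0,\tau)}E .
\]
For small $\tau$ this forces $E=0$. Hence $v=0$, $\eta=0$ and $\ph=0$.

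\smallskip\noindent{\bf Nonlocal case.}
The function $R:=(a-C_0)\ph+F'(\ph_1)-F'(\ph_2)$ vanishes where $\ph=0$ and satisfies $R\ph\ge0$. So \eqref{between} and \eqref{sing} give $Rv\ge-C\eta^2$. Since $\mu=R+C_0\ph-K*\ph$, we infer that
\[
(\mu,v)\ge\frac{C_0}2\norma v^2-C\big(\norma v_*^2+\eta^2\big).
\]
Now $|\eta|\le C|Y|$. We combine \eqref{vstar} with \eqref{Yprime} and use \eqref{interp} with a small $\delta$. This gives
\[
\frac{\rm d}{{\rm d}t}\big(\norma v_*^2+Y^2\big)\le C(1+\Gamma^2)\big(\norma v_*^2+Y^2\big),
\]
and Gronwall's lemma concludes the proof.
\end{proof}

Near the pure phase the mass is strictly increasing, so it can serve as a clock.

\begin{lemma}\label{LEM:clock}
Let \ref{B3} hold and let both solutions have the pure datum. Then $\ph_1=\ph_2$ in a right neighborhood of $0$.
\end{lemma}

\begin{proof}
By \ref{B2} and \ref{B3}, the means $y_i:=(\ph_i)_\Omega$ are of class $C^1$. By \eqref{S:mean}, $c_0/2\le y_i'\le\oS$ near $0$. Hence $\psi:=y_2^{-1}\circ y_1$ is a $C^1$ diffeomorphism of some interval $[0,\tau]$ onto its image, with $\psi(0)=0$. By construction, the function
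\[
v(t):=\ph_1(t)-\ph_2(\psi(t))
\]
has zero mean. Set
\[
R(t):=S(\cdot,t,\ph_1(t))-S\big(\cdot,\psi(t),\ph_2(\psi(t))\big),\qquad q:=\norma\ell+\norma{\dt g}.
\]
We extend $q$ by zero and let $q^*(t):=\sup_{s\ne t}\frac1{s-t}\int_t^sq$. By the Hardy--Littlewood maximal theorem, $q^*\in L^2(0,\tau)$. With $e(t):=|\psi(t)-t|\,q^*(t)$, we have
\[
\norma{g-g\circ\psi}\le e,\qquad\norma R\le L\norma v+e,\qquad|\psi'-1|=\frac{|R_\Omega|}{y_2'\circ\psi}\le C\big(\norma v+e\big).
\]
The equation for $v$ reads
\[
\dt v+\RR(\mu_1-\mu_2\circ\psi)=R-(\psi'-1)\,(\dt\ph_2)\circ\psi ,
\]
and $\Gamma:=\norma{(\dt\ph_2)\circ\psi}_{V^*}$ belongs to $L^2(0,\tau)$. As in the proof of \eqref{coerc}, in both the local and the nonlocal case,
\[
(\mu_1-\mu_2\circ\psi,v)\ge c\norma v^2-C\norma v_*^2-e\norma v .
\]
Testing by $\NN v$, we thus obtain
\[
\frac12\frac{\rm d}{{\rm d}t}\norma v_*^2+c\norma v^2\le C\norma v_*^2+e\norma v+C(1+\Gamma)\big(\norma v+e\big)\norma v_* .
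\]
Moreover, $\frac{\rm d}{{\rm d}t}|\psi-t|^2\le C|\psi-t|(\norma v+e)$. By Young's inequality, $\Phi:=\norma v_*^2+|\psi-t|^2$ satisfies
\[
\Phi'\le C\big(1+\Gamma^2+(q^*)^2\big)\Phi,\qquad\Phi(0)=0 .
\]
Hence $\psi(t)=t$ and $v=0$ on $[0,\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:UNI:LOC}]
Let $[0,t_0]$ be the largest interval on which $\ph_1=\ph_2$, and suppose that $t_0<T$. We show that the solutions agree beyond $t_0$, which is a contradiction. The equality $\mu_1=\mu_2$ then follows from \eqref{sys:2}.

Assume first that $t_0>0$ or that the datum is mixed. By weak continuity $\ph_1(t_0)\in V$, and its mean lies in $(-1,1)$ by \eqref{mean}. A function in $V$ which takes only the values $\pm1$ is constant. Hence $|\ph_1(t_0)|<1$ on a set of positive measure. So there is $\theta\in C_c^\infty(-1,1)$ with $0\le\theta(r)\le1-r^2$ and $M(t_0)>0$. Condition \eqref{theta} holds because $\theta$ has compact support, and $M$ is continuous. Thus Lemma~\ref{LEM:weight} applies.

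Let now $t_0=0$ and $\ph_0\equiv-1$. Under \ref{B3} we apply Lemma~\ref{LEM:clock}. Under \ref{B1} and \ref{B4}, we take $\theta(r):=(1-r^2)\chi(r)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[-1,0]$ and $\chi=0$ on $[\frac12,1]$. Then \eqref{theta} follows from \ref{B4}, and $\theta(r)\ge(1+r)-(1+r)^2$. Let $y_1:=(\ph_1)_\Omega$ and $u_1:=\ph_1-y_1$. By \eqref{linear},
\[
\norma{u_1(t)}^2=2\int_0^t\langle\dt\ph_1,u_1\rangle\le Ct\norma{\dt\ph_1}_{L^2(0,t;V^*)}=o(t).
\]
Since $2\kappa t\le1+y_1(t)\le\oS t$, we find, for small $t$,
\[
M(t)\ge(1+y_1)-(1+y_1)^2-|\Omega|^{-1}\norma{u_1}^2\ge\kappa t .
\]
So Lemma~\ref{LEM:weight} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:UNI:NONLOC}]
We begin with (ii). Let $\ph_1$ be the solution constructed in Section~\ref{sec:ex}, let $\ph_2$ be any other, and define $t_0$ as above. Lemma~\ref{LEM:clock} gives $t_0>0$. If $t_0<T$, then \eqref{nlreg} allows us to choose $\theta\in C_c^\infty(-1,1)$ as in the previous proof. Lemma~\ref{LEM:weight} then gives a contradiction.

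For (i) we adapt the classical duality method for filtration equations (see, e.g., \cite{Vaz}). Set $\ph:=\ph_1-\ph_2$. There are measurable functions $b\ge C_0$ and $\varsigma$, with $|\varsigma|\le L$, such that
\[
\mu_1-\mu_2=b\ph-K*\ph,\qquad S(\cdot,t,\ph_1)-S(\cdot,t,\ph_2)=\varsigma\ph .
\]
By Theorem~\ref{THM:EX}, $b\ph\in L^2(\sigma,T;H)$ for every $\sigma>0$.

For $n\ge C_0$ and $\eps>0$, let $b_n:=\min\{b,n\}$ and $J:=(I+\eps\RR)^{-1}$. The operator $J$ is self-adjoint and order preserving, $J1=1$, and $J$ is a contraction in $H$ and in $L^\infty(\Omega)$. It maps $H$ continuously into $W$. Fix $t\in(0,T]$ and $\xi\in X$. Let $\zeta$ solve the linear ordinary differential equation in $H$
\[
\partial_s\zeta=b_nw-f\quad\text{for }s\in(0,t),\qquad\zeta(t)=\xi,
\]
where
\[
w:=\RR J\zeta=\frac{\zeta-J\zeta}\eps,\qquad f:=K*w+\varsigma J\zeta .
\]
We claim that, uniformly in $n$ and $\eps$,
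\begin{equation}\label{dual}
\sup_{[0,t]}\norma{J\zeta}_X+\norma w_{L^2(0,t;H)}\le C\norma\xi_X .
\end{equation}

To prove this we reverse time, so that $\zeta'=\eps^{-1}b_n(J\zeta-\zeta)+f$ and $\zeta(0)=\xi$. Since $K\in L^2_{\rm loc}(\erre^d)$, we have $\norma f_\infty\le C\norma w+L\norma{J\zeta}_\infty<\infty$. Let
\[
N(s):=\norma\xi_\infty+\int_0^s\norma f_\infty .
\]
Each of the two functions $\zeta^\pm:=\pm\zeta-N$ satisfies $(\zeta^\pm)'\le\eps^{-1}b_n(J(\zeta^\pm)_+-\zeta^\pm)$. Multiplying by $(\zeta^\pm)_+$, we get
\[
\frac{\rm d}{{\rm d}s}\norma{(\zeta^\pm)_+}^2\le\frac{2n}\eps\norma{(\zeta^\pm)_+}^2 .
\]
Hence $(\zeta^\pm)_+=0$. Thus $\norma\zeta_\infty\le N$ and $N'\le C\norma w+LN$.

Next, let $e:=(w,\zeta)=\norma{\nabla J\zeta}^2+\eps\norma w^2$, so that $e(0)\le\norma{\nabla\xi}^2$. Testing the equation by $w$ gives
\[
\frac12e'+C_0\norma w^2\le\big(\nabla(K*w),\nabla J\zeta\big)+CN\norma w\le C\big(e^{1/2}+N\big)\norma w .
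\]
Therefore $(e+N^2)'+C_0\norma w^2\le C(e+N^2)$, and \eqref{dual} follows.

We return to the original time direction. Testing the equation for $\ph$ by $J\zeta$ and using the symmetry of $K$, we find, for $\sigma\in(0,t)$,
\[
(\ph(t),J\xi)=(\ph(\sigma),J\zeta(\sigma))+\int_\sigma^t\big((b_n-b)\ph,w\big)+\int_\sigma^t(J\ph-\ph,\partial_s\zeta).
\]
By \eqref{dual}, for fixed $n$ the derivative $\partial_s\zeta$ is bounded in $L^2(0,t;H)$ independently of $\eps$. So the last integral vanishes as $\eps\searrow0$, and we obtain
\[
|(\ph(t),\xi)|\le C\big(\norma{\ph(\sigma)}_{X^*}+\norma{(b-b_n)\ph}_{L^2(\sigma,t;H)}\big)\norma\xi_X .
\]
We let $n\to\infty$, using dominated convergence, and then $\sigma\searrow0$. This proves \eqref{cd}.
\end{proof}

\section{Applications}\label{sec:app}

We take $F=F_{\rm log}$ and $g=0$, and we assume \ref{A4} in the nonlocal case.

\medskip\noindent{\bf Inpainting and the Cahn--Hilliard--Oono equation.}
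Let $S=\la_0\chi_U(x)(I(x)-\ph)$, where $\la_0>0$, $U\subset\Omega$ has positive measure and $|I|\le1$ (see \cite{BEG}). Then $(S(\cdot,1))_\Omega\le0$. By Corollary~\ref{COR}, a solution starts from $-1$ if and only if $I$ is not a.e.~equal to $-1$ in $U$. This solution is global and unique, and
\[
c\,|\ln t|\le\norma{\mu(t)}_V\le C\,|\ln t|\qquad\text{for a.e.~small }t .
\]
In particular, binary images are allowed, whereas \cite[Rem.~2.2]{GSS} requires $\norma I_\infty<|U|/|\Omega|$. For mixed data and the double obstacle potential, a similar condition on $I$ was already used in \cite{GLS} to confine the mean value. Taking $U=\Omega$ and $I$ constant gives the Cahn--Hilliard--Oono equation.

\medskip\noindent{\bf Proliferation.}
The term $S=\alpha(1-\ph^2)$, $\alpha>0$, from \cite{KS} is left out in \cite[Rem.~2.3]{GSS}. It satisfies \ref{B2}, and \eqref{S:mean} with $c_0=0$. By Theorem~\ref{THM:EX}, no weak solution starts from $-1$, while a global one starts from every mixed datum.

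\medskip
In both examples the weak solution originating from a mixed datum is unique, for $d=2$ and $d=3$. In the three-dimensional nonlocal case this uses $K\in L^2_{\rm loc}(\erre^3)$, which holds, for instance, for the Newtonian and Bessel kernels.

\section{Final comments and future work}\label{sec:final}

Corollary~\ref{COR} settles the pure phase problem for time-independent Lipschitz data. A few cases remain outside our results. For $g$ as in \ref{A2} only, we have not decided the endpoint $p=d/(d-1)$ in Theorem~\ref{THM:MU}(i). In the local case, we do not know whether the solution starting from the pure phase is unique when both alternatives of Theorem~\ref{THM:UNI:LOC} fail. For three-dimensional kernels which are not locally square integrable, we have proved uniqueness only in the setting of Theorem~\ref{THM:UNI:NONLOC}(ii). Finally, it would be natural to try the weight of Lemma~\ref{LEM:weight} on coupled tumor growth systems with nonlinear mass sources, such as those in \cite{GSS,RSS}.

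\appendix
\section{Appendix}

We show that the exponent $3/2$ in Theorem~\ref{THM:MU}(i) cannot be raised. Let $d=3$, $0\in\Omega$, $F=F_{\rm log}$ and $S=-\ph$. Then \eqref{S:mean} holds with $c_0=L=1$, and $\beta\in L^p(-1,0)$ for every finite $p$. Given $p>3/2$, we construct, for small $T$, a function $g\in L^2(0,T;V)$ and a weak solution starting from $-1$ with $\mu\notin L^p(0,T;V)$. The construction works in both the local and the nonlocal case.

Set $\alpha:=1/p<2/3$. Choose $\nu<1/3$ close to $1/3$ and a large integer $j$ such that
\[
\nu':=\nu-\frac\alpha{2j}>\max\{0,\,2\alpha-1\}.
\]
Let $f$ be smooth and nondecreasing on $[0,\infty)$, with $f(s)=s$ on $[0,1]$ and $f=2$ on $[3,\infty)$. Define
\[
w(x,t):=t^{-\alpha}f\big(|t^{-\nu'}x|^{2j}\big),\qquad h(t):=\frac{1-e^{-t}}{(e^{-w(t)})_\Omega},\qquad\ph:=-1+he^{-w}.
\]
Then $\ph_\Omega=-e^{-t}$. We have $w=|t^{-\nu}x|^{2j}$ for $|x|\le t^{\nu'}$, and elsewhere both these functions are at least $t^{-\alpha}$. Hence $e^{-w}-\exp(-|t^{-\nu}x|^{2j})$ and each of its derivatives are $O(t^N)$ for every $N$, uniformly in $\Omega$. By scaling, $h$ is comparable to $t^{1-3\nu}$, $|h'|\le Ch/t$, and
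\[
\norma{\nabla\ph}^2\le Ct^{2-5\nu},\qquad\norma{1+\ph}_{H^3(\Omega)}^2\le Ct^{2-9\nu},
\]
\[
\norma{\dt\ph}_{6/5}^2\le Ct^{-\nu},\qquad\norma{\nabla w}^2\le Ct^{\nu'-2\alpha}.
\]
All four right-hand sides are integrable, and the first is bounded. If $T$ is small, then $-1<\ph\le0$ and $\ph(t)$ is constant near $\partial\Omega$. Thus $\ph$ has the regularity of a weak solution, $\ph(0)=-1$, and $A\ph\in L^2(0,T;V)$. Moreover,
\[
\beta(\ph)=\frac\vartheta2\big(\ln h-w-\ln(1-\ph)\big).
\]
It follows that $\nabla F'(\ph)\in L^2(0,T;H)$ and that $(F'(\ph))_\Omega\sim-\vartheta t^{-\alpha}$ as $t\searrow0$.

Since $\ph+\dt\ph$ has zero mean, we can set
\[
\mu:=-\NN(\ph+\dt\ph)+(F'(\ph))_\Omega,\qquad g:=\mu-A\ph-F'(\ph).
\]
Then $g_\Omega=0$ and $\nabla g\in L^2(0,T;H)$, so $g\in L^2(0,T;V)$. The pair $(\ph,\mu)$ is a weak solution, and $|\mu_\Omega|\sim\vartheta t^{-1/p}$ does not belong to $L^p(0,T)$.

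\end{document}
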